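\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\B}{{\mathbf B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\TTT}{{\mathscr{T}}}
\newcommand{\EEE}{{\mathscr{E}}}
\newcommand{\qQ}{\operatorname{q}_{\QQ}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qq}{\mathbin{\sim_{\scriptscriptstyle{\QQ}}}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\newtheorem{mtheorem}[theorem]{}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}

\begin{document}

\title{$\QQ$-Fano threefolds of index $7$ via a Jacobian derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prokhorov proved that a $\QQ$-Fano threefold of index $7$ with
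$\dim|-K_X|\ge 15$ is $\PP(1^2,2,3)$ or a sextic hypersurface in
$\PP(1,2^2,3,5)$ or $\PP(1,2,3^2,4)$. We give a short proof that needs
neither Sarkisov links nor a computer search. The graded ring of the
threefold is recovered from one derivation of negative degree.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct proof of a classification theorem of Prokhorov.
By a \emph{$\QQ$-Fano threefold} we mean a projective threefold $X$ of Picard
number one, with $\QQ$-factorial terminal singularities and with $-K_X$ ample.
Its \emph{index} $\qQ(X)$ is the largest integer $q$ such that $-K_X\qq qA$ for
a Weil divisor $A$.

\begin{mtheorem}{\bf Theorem (\cite{P16}).}\label{main}
A $\QQ$-Fano threefold $X$ with $\qQ(X)=7$ and $\dim|-K_X|\ge 15$ is isomorphic to
\[
\PP(1^2,2,3),\qquad X_6\subset\PP(1,2^2,3,5)\qquad\text{or}\qquad
X_6\subset\PP(1,2,3^2,4).
\]
\end{mtheorem}

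The original proof is spread over \cite{P07}, \cite{P10}, \cite{P13} and
\cite{P16}. It starts from a computer-generated list of $23$ numerical types,
twelve of which have $\dim|-K_X|\ge15$. Nine are excluded and three are
identified by birational methods, which draw on the classification of
divisorial contractions, flips and $\QQ$-conic bundles, and on results about
$\QQ$-Fano threefolds of other indices. Today the nine exclusions also follow
from the inequality $c_1^3\le\frac{25}{8}c_1c_2$ of H.~Liu and J.~Liu
\cite[Theorem~1.2]{LL1}, which was sharpened in \cite{LL2} and \cite{Liu}.
That route, the shortest known to me, still needs the list and the birational
identification of the three remaining types.

We use none of these results, and we prove the theorem in the following form.

\begin{mtheorem}{\bf Theorem.}\label{ring}
Let $X$ be as in Theorem~{\rm\ref{main}}. Then $\Cl(X)=\ZZ A$ with
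$-K_X\sim 7A$. The ring $R=\bigoplus_{n\ge0}H^0(X,nA)$ is either a polynomial
ring on generators of degrees $1,1,2,3$, or
\[
R\simeq\Bbbk[x,y,z,u,v]/\bigl(pv-F(x,y,z,u)\bigr),\qquad \deg F=6.
\]
In the latter case the degrees of $x,y,z,u,v$ are either $1,2,2,3,5$, with
$p=x$, or $1,2,3,3,4$, with $p=y$ or $p=x^2$.
\end{mtheorem}

Theorem~\ref{main} follows because $X=\Proj R$. The proof has two steps.
First, a congruence modulo $7$ cuts down the possible baskets so much that they
can be listed by hand, and four survive (\S\ref{s-num}). Second, in each of the
four cases $R$ has three algebraically independent elements $x,y,z$ whose
degrees add up to less than $7$. The Jacobian
$f\mapsto\dd x\wedge\dd y\wedge\dd z\wedge\dd f$ is then a derivation of $R$ of
negative degree. Its kernel turns out to be $\Bbbk[x,y,z]$, and the rest of $R$
is found by integration (\S\S\ref{s-12}--\ref{s-34}).

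\begin{case}{\bf Remark.}
The material of \S\ref{s-pre} is known. Proposition~\ref{c2} is a weak form of
\cite[Theorem~1.2]{LL1}. We prove it along the lines of \cite{K92} and
\cite{LL1}, with Wahl's use of derivations of the cone \cite{Wahl} in place of
foliation theory. The difference form of Riemann--Roch is in \cite[\S4]{JL}; for
its use against torsion see also \cite[Proposition~2.9]{P10}. The integrality
properties behind Lemma~\ref{congruence} are of the kind used in
\cite[Lemma~1.2]{Suzuki}. Jacobian derivations and the local slice argument of
Lemma~\ref{integrate} are standard in affine geometry \cite{Fr}, and the last
step of \S\ref{s-34} is the stopping test of van den Essen's algorithm
\cite{vdE}. What I have not seen elsewhere is the enumeration in
\S\ref{s-num} and the use of these tools to identify $X$.
\end{case}

\section{Preliminaries}\label{s-pre}

We work over an algebraically closed field $\Bbbk$ of characteristic $0$, and
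$X$ is always as in Theorem~\ref{main}. Put $K=K_X$, choose a Weil divisor $A$
with $-K\qq7A$, and set
\[
d:=7A^3 .
\]
The group $\Cl(X)$ is finitely generated, and $A$ generates it modulo torsion.
The smooth locus $U\subset X$ has finite complement. For every Weil divisor $D$
the sheaf $\OOO_X(D)$ is Cohen--Macaulay \cite[Corollary~5.25]{KM}, so Serre
duality holds for it. By Kawamata--Viehweg vanishing it has no higher
cohomology if $D-K$ is ample.

\begin{case}{\bf Riemann--Roch.}
We use Reid's formula \cite[\S10]{Reid}. Each non-Gorenstein point of $X$
contributes finitely many points of type $\frac1r(1,-1,b)$, with $r\ge2$ and
$\gcd(b,r)=1$, to the \emph{basket} $\B(X)$; its index is the least common
multiple of these $r$. We denote a basket by its list of indices, and $\sum$
without limits is a sum over $\B(X)$. Near a point of $X$, any Weil divisor $D$
is linearly equivalent to $iK$ for some $i=i(D)\ge0$ \cite[Corollary~5.2]{K88}.
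Write $\langle j\rangle_r:=\bar\jmath\,(r-\bar\jmath)/r$, where $\bar\jmath$ is
the least non-negative residue of $j$ modulo $r$. Then
\begin{gather*}
\chi(D)=1+\frac{D(D-K)(2D-K)+D\cdot c_2}{12}
+\sum\Bigl(-\frac{i(r^2-1)}{12r}+\frac12\sum_{j=0}^{i-1}\langle bj\rangle_r\Bigr),
\\
-K\cdot c_2=24-W,\qquad\text{where}\quad W:=\sum\Bigl(r-\frac1r\Bigr).
\end{gather*}
Put $\eps(D):=\sum\langle b\,i(D)\rangle_r$. For $D\equiv nA$, subtraction gives
\[
\chi(D)-\chi(D+K)=2+\tfrac12\bigl(n^2d-\eps(D)\bigr).
\]
By vanishing and duality, the left side is $h^0(D)$ if $0<n<7$, it is $0$ if
$D$ is a non-zero torsion class, and it is $\dim|-K|\ge15$ if $D=-K$. Since
$\langle b\rangle_r\ge1-1/r$, we obtain
\begin{gather}
h^0(nA)=2+\tfrac12\bigl(n^2d-\eps(nA)\bigr)\qquad\text{for }0<n<7,\label{h0}\\
\eps(T)=4\qquad\text{for every non-zero torsion class }T,\label{tors}\\
49d\ge 26+\sum\Bigl(1-\frac1r\Bigr).\label{lower}
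\end{gather}
\end{case}

\begin{case}{\bf The cone.}\label{cone}
For an ample Weil divisor $L$ put $R(L):=\bigoplus_{n\ge0}H^0(X,nL)$. The
$\mathbb G_m$-torsor $V(L):=\Spec_U\bigoplus_{n\in\ZZ}\OOO_U(nL)$ is a smooth
open subset of the normal fourfold $\Spec R(L)$, and its complement has
dimension at most $1$. So the regular functions on $V(L)$ are the elements of
$R(L)$, and the vector fields on $V(L)$ are the derivations of $R(L)$.
\end{case}

\begin{mtheorem}{\bf Lemma (cf.\ \cite[Propositions 3.6 and 3.8]{LL1}).}\label{slopes}
Let $L\equiv lA$ be a Weil divisor.
\begin{enumerate}
\item[\rm(1)] If $l>0$ and $R(L)$ has a non-zero derivation of degree $-k<0$,
then $kl\le3$.
\item[\rm(2)] If there is a non-zero map $\OOO_X(L)\to\TTT_X$, then $l\le3$.
\item[\rm(3)] If there is a non-zero map $\TTT_X\to\OOO_X(L)$, then $l\ge1$.
\end{enumerate}
\end{mtheorem}

\begin{proof}
(1) Let $\delta$ be the derivation. It is locally nilpotent, so $\exp(t\delta)$
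is an action of $\mathbb G_a$ on $\Spec R(L)$. Since $R(L)_{-k}=0$, the field
$\delta$ is not a multiple of the Euler field. Hence a general orbit projects to
a rational curve $C\subset X$. Choose $N$ with $NkL$ very ample. Along an orbit,
the sections of $NkL$ are polynomials in $t$ of degree at most $N$, so
$kL\cdot C\le1$. The curves $C$ form a covering family, so the proper transform
of a general one on a resolution of $X$ is free \cite[II.3.10]{Kollar} and has
anticanonical degree at least $2$. Discrepancies are non-negative, whence
$-K\cdot C\ge2$. Thus $kl\le7/2$.

(2) We may assume $l>0$. Let $0\to\OOO_U\to\EEE\to\TTT_U\to0$ be the Atiyah
sequence of the torsor $V(L)$. The derivations of $R(L)$ of degree $-1$ are the
sections of $\EEE(-L)$. As $\OOO_X(-L)$ has depth $3$ at the points of
$X\setminus U$, we have $H^1(U,-L)=H^1(X,-L)=0$. So the given section of
$\TTT_U(-L)$ lifts to a derivation, and (1) applies.

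(3) The map is a section of $\Omega^1_U(L)$. It restricts to a non-zero section
of $\Omega^1_S(L)$ on a general very ample surface $S$, which is smooth and lies
in $U$. Akizuki--Nakano vanishing rules out $l<0$. If $l=0$, then $L$ is torsion
and Hodge symmetry gives $H^1(S,-L)\ne0$. This is impossible, because
$H^1(X,-L)=H^2(X,-L-S)=0$.
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{c2}
We have $A\cdot c_2\ge15A^3$, that is,
\begin{equation}\label{upper}
W+15d\le24 .
\end{equation}
\end{mtheorem}

\begin{proof}
Say that a sheaf of rank $s$ with $c_1\equiv s\mu A$ has slope $\mu$. Let
$\mu_1\ge\mu_2\ge\mu_3$ be the slopes of the Harder--Narasimhan factors of
$\TTT_X$, repeated according to rank, so that $\mu_1+\mu_2+\mu_3=7$. By
Lemma~\ref{slopes}, subsheaves of $\TTT_X$ of rank $1$ and $2$ have slope at most
$3$, and torsion-free quotients of rank $1$ and $2$ have slope at least $1$ and
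$2$ respectively. Hence $1\le\mu_i\le3$. This gives $\mu_i^2\le4\mu_i-3$ and
$\mu_1^2+\mu_2^2+\mu_3^2\le19$.

The factors remain semistable on a general surface of large degree
\cite[Theorem~7.1.1]{HL}, and there each of them satisfies Bogomolov's
inequality $c_1^2-2c_2\le c_1^2/s$ \cite[Theorem~3.4.1]{HL}. Adding these
inequalities, we get $(K^2-2c_2)\cdot A\le19A^3$.
\end{proof}

\section{The numerical types}\label{s-num}

\begin{mtheorem}{\bf Proposition.}\label{types}
We have $\Cl(X)=\ZZ A$, and $X$ is of one of the following types, where
$h_n=h^0(nA)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|ccccc|}
\hline
&\B(X)&d&h_1&h_2&h_3&h_4&h_5\\ \hline
1^o&(2,3)&7/6&2&4&7&11&16\\
2^o&(2^2,8)&7/8&1&3&5&8&12\\
3^o&(2^3,5)&7/10&1&3&4&7&10\\
4^o&(2,3^2,4)&7/12&1&2&4&6&8\\ \hline
\end{array}
\]
\end{mtheorem}

Eliminating $d$ from \eqref{lower} and \eqref{upper} gives
\begin{equation}\label{budget}
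49W+15\sum\Bigl(1-\frac1r\Bigr)=\sum\Bigl(49r+15-\frac{64}{r}\Bigr)\le786 .
\end{equation}
Give a basket point the \emph{sign} $+1$ if $r\equiv2,3$, the sign $-1$ if
$r\equiv4,5$, and the sign $0$ if $r\equiv1,6\pmod 7$.

\begin{mtheorem}{\bf Lemma.}\label{congruence}
One can choose $A$ so that $-K\sim7A$. All the indices $r$ are prime to $7$, the
numerator of $d$ is divisible by $7$, and the sum of the signs is congruent to
$2$ modulo $7$.
\end{mtheorem}

\begin{proof}
Suppose that $T\in\Cl(X)$ has order $7$. At each basket point
$7i(T)\equiv0\pmod r$, so the residue of $b\,i(T)$ is not $r/2$, and
$\langle b\,i(T)\rangle_r\le(r^2-1)/(4r)$. Then \eqref{tors} gives $W\ge16$, and
the left side of \eqref{budget} is at least $784+15/2$, a contradiction. So the
torsion class $K+7A$ is $7$ times a torsion class, and we can adjust $A$ to make
it zero.

Now $7i(A)\equiv-1\pmod r$ at each basket point, so both $7$ and $i(A)$ are
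prime to $r$. Hence $NA$ is Cartier for some $N$ prime to $7$, and the
denominators of $A^3$ and $A\cdot c_2$ are prime to $7$. Therefore $d=7A^3$ and
$24-W=7A\cdot c_2$ vanish modulo $7$. Finally, $r-1/r$ is congruent to $-2$ times
the sign, and $24\equiv-4\pmod7$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{types}}]
\emph{Step 1: the indices.} Define the \emph{cost} of a point to be the integer
part of $49r+15-64/r$. It increases with $r$, and by \eqref{budget} the total
cost is at most $786$. We need the following values.
\[
\begin{array}{c|cccc|ccc|ccc}
\text{sign}&\multicolumn{4}{c|}{+1}&\multicolumn{3}{c|}{-1}&\multicolumn{3}{c}{0}\\ \hline
r&2&3&9&16&4&5&11&6&8&13\\
\text{cost}&81&140&448&795&195&247&548&298&399&647
\end{array}
\]
Five points of sign $-1$ cost too much, so the sum of the signs is $2$ or at
least $9$. In the second case $\B(X)=(2^9)$, since $8\cdot81+140>786$. In the
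first case $\B(X)$ splits into two points of sign $+1$ and several
\emph{blocks}, each of which is a point of sign $0$ or a pair of points of signs
$+1$ and $-1$. A block costs at least $276$, so there are at most two blocks.

With two blocks, the cheapest baskets for the three sign patterns are
$(2^2,6^2)$, $(2^3,4,6)$ and $(2^4,4^2)$. They leave $28$, $50$ and $72$ unspent.
So an index can be raised only in the last one, and only once, from $2$ to $3$
or from $4$ to $5$.

With one block, the cheapest baskets are $(2^2,6)$ and $(2^3,4)$. They leave
$326$ and $348$ unspent, which does not pay for raising $2$ to $9$, $6$ to $13$,
or $4$ to $11$. With no blocks, both indices lie in $\{2,3,9,10\}$ and at most
one exceeds $3$.

Thus $\B(X)$ is one of the six baskets
\[
(2^9),\quad(2^2,6^2),\quad(2^3,4,6),\quad(2^4,4^2),\quad(2^3,3,4^2),\quad(2^4,4,5),
\]
or it is $(2^{k-j},3^j,r)$, where either $k=1$ and $r\in\{2,3,9,10\}$, or $k=2$
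and $r\in\{6,8\}$, or $k=3$ and $r\in\{4,5\}$.

\emph{Step 2: the degree.} Choose $A$ as in Lemma~\ref{congruence}. At each
basket point take $a\equiv\pm b\,i(A)\pmod r$ with $0<a\le r/2$. Then $a$ is
prime to $r$ and $\eps(nA)=\sum\langle na\rangle_r$. We have $0<d<2$ by
\eqref{upper}. So \eqref{h0} with $n=1$ shows that $d$ is the residue of
$\sum a(r-a)/r$ modulo $2\ZZ$. For the six baskets above this residue is,
respectively,
\[
\tfrac12,\quad\tfrac23,\quad\tfrac{13}{12},\quad\tfrac32,\quad\tfrac53,\quad
\tfrac{31}{20}\text{ or }\tfrac{39}{20},
\]
and no numerator is divisible by $7$. For $(2^{k-j},3^j,r)$ it is the residue of
$k/2+j/6+a(r-a)/r$:
\[
\begin{array}{|c|c|cccc|}
\hline
k&(r,a)&j=0&j=1&j=2&j=3\\ \hline
1&(2,1)&1&\mathbf{7/6}&&\\
&(3,1)&\mathbf{7/6}&4/3&&\\
&(9,1)&25/18&\mathbf{14/9}&&\\
&(9,2)&1/18&2/9&&\\
&(9,4)&13/18&8/9&&\\
&(10,1)&\mathbf{7/5}&47/30&&\\
&(10,3)&3/5&23/30&&\\ \hline
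2&(6,1)&11/6&0&1/6&\\
&(8,1)&15/8&1/24&5/24&\\
&(8,3)&\mathbf{7/8}&25/24&29/24&\\ \hline
3&(4,1)&1/4&5/12&\mathbf{7/12}&3/4\\
&(5,1)&3/10&\mathbf{7/15}&19/30&4/5\\
&(5,2)&\mathbf{7/10}&13/15&31/30&6/5\\ \hline
\end{array}
\]
The positive entries with numerator divisible by $7$ are in bold. The entries
$14/9$ and $7/5$ violate \eqref{upper}, since their baskets have $W>11$. The
entry $7/15$ violates \eqref{lower}. The others are the types $1^o$--$4^o$, and
\eqref{h0} gives the values $h_n$.

In these four types every divisor $D$ has $\eps(D)\le\sum r/4\le3$. So $\Cl(X)$
is torsion free by \eqref{tors}.
\end{proof}

\section{The cases $1^o$ and $2^o$}\label{s-12}

We begin with a construction common to all four types. Put $R:=R(A)$ and
$V:=V(A)$, as in \ref{cone}. The ring $R$ is factorial, because
$\Cl(V)=\Cl(U)/\ZZ A=0$. The canonical bundle of the torsor $V$ is the pull-back
of $\omega_U\simeq\OOO_U(-7A)$. Hence $V$ carries a nowhere vanishing $4$-form
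$\omega$ that is homogeneous of degree $7$.

\begin{case}{\bf The derivation.}\label{choice}
Choose homogeneous elements $x,y,z\in R$ and define an integer $m$ as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}
\hline
&\text{degrees of }x,y,z&\text{basis of }R_1&\text{basis of }R_2&m\\ \hline
1^o&1,1,2&x,\ y&x^2,\ xy,\ y^2,\ z&3\\
2^o,\,3^o&1,2,2&x&x^2,\ y,\ z&2\\
4^o&1,2,3&x&x^2,\ y&1\\ \hline
\end{array}
\]
The element $x$ has degree $1$, so it is prime. In the case $4^o$ we take
$z\in R_3$ with $z^2\notin\Bbbk y^3+xR$. This is possible: $R_3/xR_2$ has
dimension $2$, and two linearly independent elements of the domain $R/xR$ have
linearly independent squares. Put
\[
B:=\Bbbk[x,y,z]\subset R,\qquad \eta:=\dd x\wedge\dd y\wedge\dd z,
\]
and define a derivation $\partial$ of $R$ by
\[
\eta\wedge\dd f=(\partial f)\,\omega .
\]
It has degree $\deg(xyz)-7=-m$, and it kills $B$. In the case $4^o$ we are free
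to replace $y$ by $y+\lambda x^2$, $\lambda\in\Bbbk$. This affects neither $B$,
$\eta$, $\partial$ nor the condition on $z$.
\end{case}

\begin{mtheorem}{\bf Lemma.}\label{independent}
Let $\pi=x$; in the case $4^o$ allow also $\pi=y$. Then $\pi$ is prime, and the
other two of the elements $x,y,z$ are algebraically independent in $R/\pi R$.
\end{mtheorem}

\begin{proof}
In the case $4^o$ the element $y$ is irreducible, since $R_1=\Bbbk x$. So $\pi$
is always prime. The relations between the other two elements in $R/\pi R$ form
a homogeneous prime ideal. If it is non-zero, it contains an irreducible
weighted form in two variables. Up to a scalar, these forms are
\[
\begin{array}{ll}
y,\ \ z-\lambda y^2&\text{in the case }1^o,\\
y,\ \ z-\lambda y&\text{in the cases }2^o,\ 3^o,\\
y,\ \ z,\ \ z^2-\lambda y^3\ (\lambda\ne0)&\text{in the case }4^o\text{ with }\pi=x,\\
x,\ \ z-\lambda x^3&\text{in the case }4^o\text{ with }\pi=y.
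\end{array}
\]
By the choices made in \ref{choice}, none of them lies in $\pi R$. (For the last
one, note that $yR_1\subset xR$ and $z\notin xR$.)
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{kernel}
The elements $x,y,z$ are algebraically independent, and $\ker\partial=B$.
\end{mtheorem}

\begin{proof}
Let $\pi$ be as in Lemma~\ref{independent}. At a general point of the divisor
$\{\pi=0\}\subset V$ we have $\dd\pi\ne0$, and the restrictions of the other two
elements to this divisor have independent differentials. So $\eta\ne0$ at that
point. In particular, $x,y,z$ are algebraically independent and $\partial\ne0$.

We claim that $\eta$ vanishes along no divisor. Otherwise it vanishes along
$\{g=0\}$ for a homogeneous prime $g\in R$, and $\partial/g$ is a non-zero
derivation of $R$ of degree $-m-\deg g$. Lemma~\ref{slopes}(1) gives
$\deg g\le3-m$. So, up to a scalar, either $g=x$, or we are in the case $4^o$ and
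$g=y+\lambda x^2$. The previous paragraph excludes both.

Now let $f\in\ker\partial$ be homogeneous of positive degree. We show that
$f\in B$ by induction on the degree. Since $\eta\wedge\dd f=0$, on the open set
$\{\eta\ne0\}$ we can write
\[
\dd f=\alpha\,\dd x+\beta\,\dd y+\gamma\,\dd z
\]
with unique regular functions $\alpha,\beta,\gamma$. By the claim they extend to
elements of $R$, and they are homogeneous of degree less than $\deg f$. Apply
$\dd$ to this identity and multiply by $\dd y\wedge\dd z$. We get
$\dd\alpha\wedge\eta=0$, that is, $\partial\alpha=0$. By induction $\alpha\in B$,
and in the same way $\beta,\gamma\in B$. Contraction with the Euler field now
gives
\[
(\deg f)f=\alpha x+(\deg y)\beta y+(\deg z)\gamma z\in B.\qedhere
\]
\end{proof}

\begin{mtheorem}{\bf Corollary.}
The case $2^o$ does not occur.
\end{mtheorem}

\begin{proof}
The map $\partial\colon R_3\to R_1$ would have kernel $B_3$, with basis
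$x^3,xy,xz$. But $h_3=5$ and $h_1=1$.
\end{proof}

\begin{case}\label{slice}
In the cases $1^o$, $3^o$, $4^o$ the dimension of $B_3$ is $6$, $3$, $3$
respectively, so $R_3=B_3\oplus\Bbbk u$ for some $u$. Put
\[
p:=\partial u\in R_{3-m}=B_{3-m},\qquad P:=B[u].
\]
By Proposition~\ref{kernel} we have $p\ne0$, that is, $\eta\wedge\dd u\ne0$.
Hence $P$ is a polynomial ring in $x,y,z,u$. We have $P_n=R_n$ for $n\le3$. For
$G\in P$ we have $\partial G=pG_u$, where $G_u$ is the partial derivative with
respect to $u$.
\end{case}

\begin{mtheorem}{\bf Lemma.}\label{integrate}
If $f\in R$ and $\partial f\in P$, then $pf\in P$. Moreover, $R\subset P[1/p]$.
\end{mtheorem}

\begin{proof}
Choose $G\in P$ with $G_u=\partial f$. Then $\partial(pf-G)=0$, so $pf-G\in B$.
This proves the first statement. Now let $f\in R$ be any homogeneous element. By
induction on the degree, $\partial(p^kf)=p^k\partial f$ lies in $P$ for some
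$k$. Then $p^{k+1}f\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{ring}} in the case $1^o$]
Here $m=3$, so $p$ is a non-zero constant and $R=P$.
\end{proof}

\section{The cases $3^o$ and $4^o$}\label{s-34}

We keep the notation of \ref{slice}. Rescaling $u$, and changing $y$ as allowed
in \ref{choice}, we may assume that $p=x$ in the case $3^o$, and that $p=y$ or
$p=x^2$ in the case $4^o$. Let $\pi\in\{x,y\}$ be the prime factor of $p$. Then
$P/\pi P$ is a polynomial ring in three variables, of degrees $(2,2,3)$,
$(1,3,3)$ or $(2,3,3)$. Let $I$ be the kernel of $P/\pi P\to R/\pi R$. It is a
homogeneous prime ideal.

\begin{mtheorem}{\bf Lemma.}\label{ideal}
The ideal $I$ is principal. Each of its non-zero homogeneous elements involves
$u$ and has degree at least $6$.
\end{mtheorem}

\begin{proof}
By Lemma~\ref{independent}, every non-zero element of $I$ involves $u$. So $I$
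has height at most $1$ and is principal. It is zero in degrees $n\le3$, where
$P_n=R_n$. For each of the three triples of degrees, every form of degree $4$ or
$5$ is a product of forms of degree at most $3$. Since $I$ is prime, it is zero
in degrees $4$ and $5$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{ring}} in the cases $3^o$ and $4^o$]
In the case $3^o$ we have $\dim P_5=9<h_5$, and in the case $4^o$ we have
$\dim P_4=5<h_4$. So there is an element $v\in R_{3+m}\setminus P$. Since
$\partial v\in R_3\subset P$, Lemma~\ref{integrate} gives
\[
pv=F\in P_6 .
\]
Applying $\partial$, we find $\partial v=F_u$.

The polynomial $F$ is not in $\pi P$. If $p=\pi$, this holds because $v\notin P$.
If $p=x^2$ and $F\in xP$, then $xv$ is an element of $P_5$ whose class lies in
$I$; by Lemma~\ref{ideal} it belongs to $xP$, and again $v\in P$. Thus the class
$\bar F$ of $F$ is a non-zero element of $I$ of degree $6$. By
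Lemma~\ref{ideal} it generates $I$ and involves $u$. So $\bar F_u$ is non-zero
of degree $3$, and hence is not in $I$. In other words,
$\partial v\notin\pi R$.

Since $\partial\pi=0$, the derivation $\partial$ descends to the domain
$R/\pi R$. There it kills the subring $P/(\pi,F)$, because $\pi$ divides $p$, and
so it kills every element algebraic over this subring. It does not kill the
class of $v$, which is therefore transcendental over $P/(\pi,F)$.

Let $t$ be a variable of degree $3+m$, and consider the graded homomorphism
\[
\varphi\colon R':=P[t]/(pt-F)\longrightarrow R,\qquad t\longmapsto v .
\]
As $R'/\pi R'=\bigl(P/(\pi,F)\bigr)[t]$, we have just shown that
\[
\varphi^{-1}(\pi R)=\pi R' .
\]
Since $R$ is a domain, this gives $\ker\varphi=\pi\ker\varphi$, so
$\ker\varphi=0$ for reasons of degree. It also shows that an element $f\in R$
lies in $\varphi(R')$ as soon as $\pi f$ does. By Lemma~\ref{integrate}, every
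$f\in R$ satisfies $\pi^kf\in P\subset\varphi(R')$ for some $k$. Hence $\varphi$
is an isomorphism. This completes the proof of Theorems~\ref{ring}
and~\ref{main}.
\end{proof}

\begin{thebibliography}{Kaw92}

\bibitem[Ess93]{vdE}
A.~van den Essen, \emph{An algorithm to compute the invariant ring of a
$\mathbb G_a$-action on an affine variety}, J. Symbolic Comput. \textbf{16}
(1993), 551--555.

\bibitem[Fre17]{Fr}
G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, 2nd
ed., Springer, 2017.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd
ed., Cambridge Univ. Press, 2010.

\bibitem[JL25]{JL}
C.~Jiang and H.~Liu, \emph{An effective upper bound for Fano indices of
canonical Fano threefolds, I}, arXiv:2505.19541.

\bibitem[Kaw88]{K88}
Y.~Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities
and its application to degenerations of surfaces}, Ann. of Math. \textbf{127}
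(1988), 93--163.

\bibitem[Kaw92]{K92}
Y.~Kawamata, \emph{Boundedness of $\QQ$-Fano threefolds}, Contemp. Math.
\textbf{131}, Part 3 (1992), 439--445.

\bibitem[Kol96]{Kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem[Liu26]{Liu}
H.~Liu, \emph{Kawamata--Miyaoka type inequality for varieties with nef
anticanonical divisor}, arXiv:2608.26597.

\bibitem[LL23]{LL1}
H.~Liu and J.~Liu, \emph{Kawamata--Miyaoka type inequality for $\QQ$-Fano
varieties with canonical singularities}, arXiv:2308.10440.

\bibitem[LL25]{LL2}
H.~Liu and J.~Liu, \emph{Kawamata--Miyaoka-type inequality for $\QQ$-Fano
varieties with canonical singularities II: Terminal $\QQ$-Fano threefolds},
\'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Art.~12.

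\bibitem[Pro07]{P07}
Yu.~Prokhorov, \emph{The degree of $\QQ$-Fano threefolds}, Sb. Math.
\textbf{198} (2007), 1683--1702.

\bibitem[Pro10]{P10}
Yu.~Prokhorov, \emph{$\QQ$-Fano threefolds of large Fano index, I}, Doc. Math.
\textbf{15} (2010), 843--872.

\bibitem[Pro13]{P13}
Yu.~Prokhorov, \emph{Fano threefolds of large Fano index and large degree}, Sb.
Math. \textbf{204} (2013), 347--382.

\bibitem[Pro16]{P16}
Yu.~Prokhorov, \emph{$\QQ$-Fano threefolds of index $7$}, Proc. Steklov Inst.
Math. \textbf{294} (2016), 139--153.

\bibitem[Rei87]{Reid}
M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos.
Pure Math. \textbf{46}, Part 1 (1987), 345--414.

\bibitem[Suz04]{Suzuki}
K.~Suzuki, \emph{On Fano indices of $\QQ$-Fano $3$-folds}, Manuscripta Math.
\textbf{114} (2004), 229--246.

\bibitem[Wah83]{Wahl}
J.~Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math.
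\textbf{72} (1983), 315--322.

\end{thebibliography}

\end{document}
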